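\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Cubical metrics, Wronskians and Quadratic Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Quadratic Chabauty theorem of Besser, M\"uller
and Srinivasan, for every prime $p$ and arbitrary reduction. The local heights
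are built directly from the theorem of the cube. The same theorem makes the
second derivatives of the local height at $p$ algebraic, and a Wronskian then
shows that the Quadratic Chabauty function has finite fibers. No iterated
$p$-adic integration, Hodge theory, fundamental group or complex
uniformization is needed for finiteness. The method also covers Mordell--Weil
rank less than $g+\rk\NS(J)-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C/\Q$ be a smooth, projective, geometrically integral curve of genus
$g>1$, and let $r$ be the Mordell--Weil rank of its Jacobian $J$. Faltings
\cite{Fal83} proved that $C(\Q)$ is finite. To find this set in practice, one
tries to trap it in finitely many fibers of a locally analytic function on
$C(\Q_p)$. For $r<g$, Chabauty \cite{Cha41} and Coleman \cite{Col85} do this
with an abelian integral. Quadratic Chabauty, the first nonabelian case of
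Kim's program \cite{Kim09}, uses a $p$-adic height instead. It was applied to
integral points in \cite{BBM16} and extended to rational points by
Balakrishnan and Dogra \cite{BD18}, using $p$-adic Hodge theory.

Besser, M\"uller and Srinivasan \cite{BMS} recast the method in terms of
metrized line bundles. Fix $b\in C(\Q)$, with Abel--Jacobi map
$\iota\colon C\to J$. Let $L$ be a line bundle on $J$ such that $\iota^*L$ is
trivial. A trivialization is a lift
\[
 \sigma\colon C\to L^\times
\]
of $\iota$ to the complement of the zero section. For $q\ne p$ there is a
canonical valuation $v_q\colon L^\times(\Q_q)\to\Q$ vanishing at $\sigma(b)$,
and at $p$ one chooses a log function $\log_L\colon L^\times(\Q_p)\to\Q_p$.
Together they define a height $h_L\colon J(\Q)\to\Q_p$. Put
\begin{equation}\label{E:lambda}
 \lambda_p=\log_L\circ\,\sigma,\qquad \lambda_q=v_q\circ\sigma,\qquad
 T=\Bigl\{\sum_{q\ne p}\lambda_q(x_q)\chi_q(q)\ :\ x_q\in C(\Q_q)\Bigr\},
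\end{equation}
where $\chi$ is the cyclotomic id\`ele class character. We construct all these
objects below. Of $\log_L$ we ask only that it be locally analytic and
\emph{cubical}, that is, compatible with the theorem of the cube. The canonical
log functions of \cite{BMS} are of this kind. We prove the main theorem of that
paper, \cite[Theorems~1.1 and~7.2]{BMS}, in the following form.

\begin{thm}\label{T:main}
Let $p$ be any prime. Assume that $L$ is not algebraically equivalent to zero,
that $r=g$, and that the closure of $J(\Q)$ in $J(\Q_p)$ has finite index. Let
$\log_L$ be any cubical log function.
\begin{enumerate}
\item[(a)] There is a unique polynomial $Q$ of degree at most $2$ such that
$h_L=Q\circ\Log$ on $J(\Q)$, where $\Log\colon J(\Q_p)\to\Q_p^g$ is the
abelian logarithm.
\item[(b)] The set $T$ is finite. The function
\[
 F=Q\circ\Log\circ\,\iota-\lambda_p\colon C(\Q_p)\to\Q_p
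\]
is locally analytic and maps $C(\Q)$ into $T$.
\item[(c)] Every fiber of $F$ is finite.
\item[(d)] The function $F$ is independent of $\log_L$ and is a Vologodsky
function. Both $F$ and $T$ agree with those of \cite{BMS}.
\end{enumerate}
\end{thm}

The main point is (c), and the argument is brief. The theorem of the cube
implies that near any point of $C(\Q_p)$, in a local parameter $t$,
\[
 \frac{dF}{dt}=\zeta_1w_1+\dots+\zeta_gw_g+(\text{a rational function}).
\]
Here the $w_i\,dt$ are a basis of the holomorphic differentials and the
$\zeta_i$ are power series with rational derivatives. If $F$ is constant near
the point, differentiating repeatedly gives a linear system for the $\zeta_i$
over the function field. Its determinant is the Wronskian of the $w_i$, so the
$\zeta_i$ are rational. But the obstruction to their rationality is the
differential of $a\mapsto t_a^*L\otimes L^{-1}$, which is nonzero. Since this
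works at every point separately, no analytic continuation is required.

By comparison, the proof in \cite{BMS} constructs $\log_L$ from Vologodsky
integration \cite{Vol03}, Besser's curvature forms \cite{Bes05} and the
Poincar\'e bundle. It obtains (c) from the identity principle for Vologodsky
functions, the $p$-adic $\bar\partial$-operator and complex Hodge theory. We
use none of these for (a)--(c). Vologodsky's and Besser's theories appear only
in (d), whose statement refers to them, and no result of \cite{BMS} is used
anywhere. We also recover the extension to $r<g+\rk\NS(J)-1$ in
\cite[\S7.2]{BMS}. There a classical lemma of Ostrowski \cite{Ost46} takes the
place of the higher $\bar\partial$-operators and the shuffle algebra.

Several of our ingredients have a history. The cube characterizes the algebraic
theta functions of Barsotti \cite{Bar70} and the metrics of Moret-Bailly
\cite{MB85}. Constructing a height near the origin and extending it by
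multiplication goes back to N\'eron \cite{Ner76} and Mazur--Tate \cite{MT83}.
Evaluated on a section, our cubical log functions are the Green functions of
Colmez \cite{Col98}, whose relation to Besser's log functions is in
\cite[Appendix~B]{Bes05}. So the results of
Sections~\ref{S:val}--\ref{S:global} are known in substance; we prove them in
full to show how little they require.

The closest earlier proof of finiteness is that of Edixhoven and Lido
\cite[\S9.2]{EL23}, which also avoids iterated integration. They work at an odd
prime of good reduction, using the Poincar\'e biextension over N\'eron models,
its formal trivialization and its complex uniformization. Differential
operators of Wronskian type were used by Balakrishnan and Dogra \cite{BD19} to
bound the number of zeros of the functions supplied by Chabauty--Kim theory.
Our contribution is to combine the Wronskian with the cube so that it proves
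the nonconstancy itself.

Sections~\ref{S:val} and~\ref{S:log} construct the local heights away from $p$
and at $p$, and Section~\ref{S:global} adds them up. Section~\ref{S:qc} proves
parts (a)--(c) of Theorem~\ref{T:main} and the extension to higher rank. Part
(d) is proved in Section~\ref{S:comp}.

\subsection{Notation}
Let $\log$ be the $p$-adic logarithm with $\log p=0$. Set $\chi_p=\log$, and
$\chi_q(c)=-\ord_q(c)\log q$ for $q\ne p$. Then
\begin{equation}\label{E:product}
 \sum_q\chi_q(c)=0\qquad(c\in\Q^\times).
\end{equation}
Any nontrivial continuous $\Q_p$-valued id\`ele class character of $\Q$ is a
nonzero multiple of $\chi$, and using it merely rescales $F$ and $T$.

For an abelian variety $A$ of dimension $g$, we fix a basis
$\omega_1,\dots,\omega_g$ of invariant differentials, with dual invariant
vector fields $\partial_1,\dots,\partial_g$. Over $\Q_p$, the Lie logarithm
$\Log\colon A(\Q_p)\to\Q_p^g$ is the locally analytic homomorphism whose
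coordinates have differentials $\omega_i$. For large $n$ it identifies an open
subgroup with $p^n\Z_p^g$. We write $\NS(J)$ for the group of line bundles on
$J$ defined over $\Q$, modulo algebraic equivalence.

\section{Cubical metrics and local heights away from $p$}\label{S:val}

Let $L$ be a line bundle on an abelian variety $A$ over a field $K$. For
$I\subset\{1,2,3\}$ let $m_I\colon A^3\to A$ be the sum of the coordinates
indexed by $I$, with $m_\emptyset=0$, and put $\epsilon_I=(-1)^{3-|I|}$. The
theorem of the cube \cite[\S6]{Mum70} says that
\[
 \Theta(L)=\bigotimes_I m_I^*L^{\otimes\epsilon_I}
\]
is trivial. Its fiber at the origin is canonically $K$. Let $\tau$ be the
unique trivialization with $\tau(0)=1$. By uniqueness, $\tau$ is compatible
with isomorphisms, tensor products and pullback by homomorphisms. On each
\emph{face} $\{x_i=0\}$ of $A^3$ the factors of $\Theta(L)$ cancel in pairs.
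The resulting trivialization agrees with $\tau$ at the origin, hence on the
whole face.

Now let $K=\Q_q$ for a prime $q$. Let $\ell$ be $\ord_q\colon K^\times\to\Q$ if
$q\neq p$, and $\log\colon K^\times\to\Q_p$ if $q=p$.

\begin{defn}
A \emph{metric} on $L$ over an open subgroup $U\subset A(K)$ is a function
$\mu$ on the points of $L^\times(K)$ above $U$ such that
$\mu(cu)=\ell(c)+\mu(u)$ for $c\in K^\times$. We require $\mu$ to be
$\Q$-valued and locally constant if $q\ne p$, and $\Q_p$-valued and locally
analytic if $q=p$. A metric over all of $A(K)$ is called a \emph{valuation} in
the first case and a \emph{log function} in the second.
\end{defn}

Metrics pass to tensor products, duals and pullbacks. A metric $\mu$ on
$L^{\otimes n}$ gives the metric $u\mapsto\frac1n\mu(u^{\otimes n})$ on $L$.
Metrics exist over small $U$: take a local trivialization $s$ at the origin and
set $\mu(c\,s(x))=\ell(c)$.

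\begin{defn}
Let $\delta\mu$ be the function on $U^3$ obtained by evaluating the induced
metric of $\Theta(L)$ on $\tau$. We call $\mu$ \emph{cubical} if $\delta\mu=0$.
\end{defn}

By the properties of $\tau$, the function $\delta\mu$ always vanishes on the
faces, and $\delta$ is additive in tensor products and commutes with pullback
by homomorphisms. If we add to $\mu$ a function $G$ on $U$, then $\delta\mu$
changes by
\[
 \delta G:=\sum_I\epsilon_I\,G\circ m_I .
\]
Note that $\delta$ kills polynomials of degree at most $2$ in additive
functions. In the other direction we have the following.

\begin{lemma}\label{L:quad}
Let $G$ be a map from an abelian group to a $\Q$-vector space with
$\delta G=0$. Then $B(x,y)=G(x+y)-G(x)-G(y)+G(0)$ is biadditive, and
$G(x)-G(0)-\frac12B(x,x)$ is additive.
\end{lemma}

\begin{proof}
The function $B$ is symmetric, and $B(x+y,z)-B(x,z)-B(y,z)=\delta G(x,y,z)$.
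The second claim follows by expanding $B(x+y,x+y)$.
\end{proof}

If $L$ is symmetric put $e=2$, and if $L$ is antisymmetric put $e=1$. In either
case there are isomorphisms $[n]^*L\cong L^{\otimes n^e}$ for $n\geq1$
\cite[\S6]{Mum70}; fix any. A metric $\mu$ over $U$ then gives a metric
$S_n\mu=n^{-e}[n]^*\mu$ on $L$ over $[n]^{-1}U$, and
\begin{equation}\label{E:scale}
 \delta(S_n\mu)(x)=n^{-e}\,\delta\mu(nx).
\end{equation}

\begin{lemma}\label{L:extend}
Suppose that every symmetric or antisymmetric line bundle on $A$ has a cubical
metric over some open subgroup. Then every line bundle has one over $A(K)$.
\end{lemma}

\begin{proof}
The square of $L$ is the product of the symmetric bundle $L\otimes[-1]^*L$ and
the antisymmetric bundle $L\otimes[-1]^*L^{-1}$. So we may assume that $L$ is
of one of these types. Let $\mu$ be cubical over $U$. As $A(K)$ is compact, $U$
has finite index $N$. Then $S_N\mu$ is defined over $A(K)$, and it is cubical
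by \eqref{E:scale}.
\end{proof}

\begin{prop}\label{P:val}
For $q\ne p$, every line bundle on $A/\Q_q$ has a cubical valuation, unique up
to an additive constant.
\end{prop}

\begin{proof}
For any metric $\mu$ over an open subgroup $U$, the function $\delta\mu$ is
locally constant and zero at the origin. Hence $\mu$ becomes cubical when we
shrink $U$, and Lemma~\ref{L:extend} gives existence.

Two cubical valuations differ by a locally constant $G\colon A(\Q_q)\to\Q$ with
$\delta G=0$. By compactness $G$ has finite image, and by Lemma~\ref{L:quad}
the value $G(nx)$ is a polynomial in $n\in\Z$. This polynomial is therefore
constant, so $G(x)=G(0)$.
\end{proof}

\section{Cubical log functions on abelian varieties}\label{S:log}

In this section $A$ and $L$ are defined over $\Q_p$.

\begin{prop}\label{P:log}
Every line bundle on $A$ has a cubical log function.
\end{prop}

\begin{proof}
By Lemma~\ref{L:extend} we may assume that $L$ is symmetric or antisymmetric,
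and work over a small open subgroup $U$. Choose any metric $\mu_0$ over $U$.
The difference $E=S_p\mu_0-\mu_0$ is a locally analytic function on $U$. Shrink
$U$ so that $\Log$ identifies it with $p^n\Z_p^g$ and $E$ is a single
convergent power series there. Write $E=\sum_dE_d$ with $E_d$ homogeneous of
degree $d$, and set
\[
 \mu=\mu_0+\sum_{d\ge3}\frac{E_d}{1-p^{d-e}} .
\]
The denominators are units, so the series converges on $U$. Since
$p^{-e}E_d(px)=p^{d-e}E_d(x)$, we get
\[
 S_p\mu-\mu=E_0+E_1+E_2 .
\]
The right side is killed by $\delta$. So \eqref{E:scale} gives
$\delta\mu(x)=p^{-me}\,\delta\mu(p^mx)$ for all $x\in U^3$ and $m\ge1$. But
$\delta\mu$ is analytic near the origin and vanishes on the three faces, so its
Taylor series starts in degree at least $3>e$. Letting $m\to\infty$ gives
$\delta\mu=0$.
\end{proof}

The next lemma generalizes the classical formula expressing the Weierstrass
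$\wp$-function as a second logarithmic derivative.

\begin{lemma}\label{L:second}
Let $\mu$ be a cubical log function on $L$, let $s$ trivialize $L$ over a
Zariski open $V\subset A$, and put $G=\mu\circ s$. Then each
$\partial_i\partial_jG$ is given on $V(\Q_p)$ by a regular algebraic function
on $V$.
\end{lemma}

\begin{proof}
Let $\tilde s$ trivialize $L$ on a Zariski neighborhood of $0$. Use $s$ in the
four factors of $\Theta(L)$ with $1\in I$, and $\tilde s$ in the other four.
This gives a section $f\tau$, where $f$ is a unit on a Zariski neighborhood of
$V\times\{0\}\times\{0\}$. Since $\mu$ is cubical,
\[
 G(x+y+z)-G(x+y)-G(x+z)+G(x)=\log f(x,y,z)+H(y,z)
\]
for $x\in V(\Q_p)$ and $y,z$ near $0$. Here $H$ collects the terms involving
$\tilde s$ and does not depend on $x$. Apply $\partial_i$ in $y$ and
$\partial_j$ in $z$, and set $y=z=0$. We obtain
\[
 \partial_i\partial_jG(x)=
 \partial_{i,y}\Bigl(\frac{\partial_{j,z}f}{f}\Bigr)(x,0,0)+\text{constant}.
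 \qedhere
\]
\end{proof}

\section{Global $p$-adic heights}\label{S:global}

Now let $A$ and $L$ be defined over $\Q$, and fix $u_0\in L^\times(\Q)$ above
the origin. For $q\ne p$ let $v_q$ be the cubical valuation on $L_{\Q_q}$ with
$v_q(u_0)=0$. Choose a cubical log function $\log_L$ on $L_{\Q_p}$.

\begin{lemma}\label{L:almostall}
Let $X/\Q$ be a projective variety and $\sigma\colon X\to L^\times$ a morphism.
Then $v_q(\sigma(X(\Q_q)))$ is finite for all $q\neq p$, and $v_q\circ\sigma=0$
for almost all $q$.
\end{lemma}

\begin{proof}
The first claim holds because $v_q$ is locally constant and $X(\Q_q)$ is
compact. For the second, spread out over some $\Z[1/M]$, so that $A$ becomes an
abelian scheme, $X$ a projective scheme, $L$ a line bundle $\mathcal L$, the
section $\tau$ a trivialization of $\Theta(\mathcal L)$, and $u_0$ and $\sigma$
morphisms to $\mathcal L^\times$.

Let $q\nmid pM$. Every $a\in A(\Q_q)$ extends to a $\Z_q$-point and so defines
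a lattice $a^*\mathcal L$ in $L_a$. Consider the valuation that vanishes on the
generators of these lattices. It is locally constant, it vanishes at $u_0$, and
it is cubical because $\tau$ is a generator everywhere. By
Proposition~\ref{P:val} it equals $v_q$. Finally, every $x\in X(\Q_q)$ extends
to a $\Z_q$-point, so $\sigma(x)$ is a generator.
\end{proof}

For $a\in A(\Q)$ choose $u\in L^\times(\Q)$ above $a$, and define
\begin{equation}\label{E:height}
 h_L(a)=\log_L(u)+\sum_{q\ne p}v_q(u)\chi_q(q).
\end{equation}
The sum is finite by Lemma~\ref{L:almostall} with $X$ a point. It is
independent of $u$ by \eqref{E:product}.

\begin{prop}\label{P:height}
The height $h_L$ is induced by a unique polynomial of degree at most $2$ on
$A(\Q)\otimes\Q_p$.
\end{prop}

\begin{proof}
For $x\in A(\Q)^3$ choose $u_I\in L^\times(\Q)$ above $m_I(x)$. Then
$\bigotimes_Iu_I^{\otimes\epsilon_I}=c\,\tau(x)$ with $c\in\Q^\times$. All the
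metrics are cubical, so $\delta h_L(x)=\sum_q\chi_q(c)=0$. Lemma~\ref{L:quad}
gives the polynomial. It is unique because the image of $A(\Q)$ is Zariski
dense in the vector space $A(\Q)\otimes\Q_p$.
\end{proof}

\section{Quadratic Chabauty}\label{S:qc}

We return to $C$, $J$, $L$ and $\sigma$ as in the introduction, with
$u_0=\sigma(b)$. Write $k=\Q_p$. We use the standard facts that $\iota^*$
identifies the holomorphic differentials on $J$ and $C$, and that
$\iota^*\colon\Pic^0(J)\to\Pic^0(C)$ is an isomorphism
\cite[Proposition~2.2 and \S6]{Mil86}.

\subsection{The derivative of the local height at $p$}
For any line bundle $L$ on $J$, the homomorphism
$a\mapsto t_a^*L\otimes L^{-1}$ vanishes exactly when $L$ is algebraically
equivalent to zero \cite[\S8]{Mum70}. The same is then true of
\[
 \psi_L\colon J\to\Pic^0(C),\qquad a\mapsto\iota^*(t_a^*L\otimes L^{-1}).
\]
In characteristic $0$, a homomorphism of abelian varieties with zero
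differential is zero. Hence
\begin{equation}\label{E:inj}
 \NS(J)\to\Hom_\Q\bigl(\Lie J,H^1(C,\cO_C)\bigr),\quad L\mapsto d\psi_L,
 \quad\text{is an injective homomorphism.}
\end{equation}
Let $f_{\alpha\beta}$ be transition functions for $L$. Translation by the
tangent vector $\varepsilon\partial_i$, with $\varepsilon^2=0$, multiplies them
by $1+\varepsilon\,\partial_if_{\alpha\beta}/f_{\alpha\beta}$. Thus
$d\psi_L(\partial_i)$ is the class of the \v Cech cocycle
$\iota^*(\partial_if_{\alpha\beta}/f_{\alpha\beta})$.

A rational differential $\eta$ on $C_k$ is \emph{of the second kind} if there
are a Zariski open cover $(U_\alpha)$ and functions $\xi_\alpha\in k(C)$ such
that $\eta+d\xi_\alpha$ is regular on $U_\alpha$. A rational function is
regular wherever its differential is. So $(\xi_\alpha-\xi_\beta)$ is a cocycle
of regular functions, and its class
\[
 \kappa(\eta)\in H^1(C_k,\cO)
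\]
is independent of the choices. The map $\kappa$ is $k$-linear, and it kills
holomorphic differentials and differentials of rational functions.

Fix any $x_0\in C(k)$ and a uniformizer $t\in k(C)$ at $x_0$. We view rational
functions and germs of analytic functions as elements of $k((t))$, and write
$'$ for $d/dt$. The subfield $k(C)$ is stable under $'$. Write
$\iota^*\omega_i=w_i\,dt$; the $w_i\in k(C)$ are linearly independent over $k$.
The following formula is a local counterpart of the one derived from curvature
forms in \cite[\S3.3]{BMS}.

\begin{lemma}\label{L:deriv}
Let $\mu$ be a cubical log function on $L_k$. There are
$\zeta_1,\dots,\zeta_g\in k[[t]]$ such that
\[
 (\mu\circ\sigma)'-\sum_i\zeta_iw_i\in k(C),
\]
and such that $d\zeta_i$ is a rational differential of the second kind with
$\kappa(d\zeta_i)=d\psi_L(\partial_i)$.
\end{lemma}

\begin{proof}
Cover $\iota(C_k)$ by Zariski open sets $V_\alpha\subset J_k$ that meet it and
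carry trivializations $s_\alpha$ of $L$, with $\iota(x_0)\in V_0$. Put
$G_\alpha=\mu\circ s_\alpha$ and $f_{\alpha\beta}=s_\alpha/s_\beta$, and define
\[
 \zeta_i=(\partial_iG_0)\circ\iota .
\]
We have $\sigma=f\cdot(s_0\circ\iota)$ for some $f\in k(C)$ that is a unit at
$x_0$. Hence $\mu\circ\sigma=G_0\circ\iota+\log f$ near $x_0$, and the chain
rule gives $(\mu\circ\sigma)'=\sum_i\zeta_iw_i+f'/f$.

By Lemma~\ref{L:second}, the form $d(\partial_iG_\alpha)$ is given by a regular
algebraic form $\eta_{i\alpha}$ on $V_\alpha$. In particular
$d\zeta_i=\iota^*\eta_{i0}$ is rational. From $G_\alpha-G_0=\log f_{\alpha0}$
we get
\[
 \eta_{i\alpha}=\eta_{i0}+d(\partial_if_{\alpha0}/f_{\alpha0}).
\]
This holds at the $k$-points of $V_\alpha\cap V_0$, which are Zariski dense,
and so it is an identity of algebraic forms. Put
$\xi_\alpha=\iota^*(\partial_if_{\alpha0}/f_{\alpha0})$. Then
$d\zeta_i+d\xi_\alpha$ is regular on $\iota^{-1}V_\alpha$, and
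$\xi_\alpha-\xi_\beta=\iota^*(\partial_if_{\alpha\beta}/f_{\alpha\beta})$
represents $d\psi_L(\partial_i)$.
\end{proof}

\subsection{Quadratic Chabauty for rank $=$ genus}

\begin{prop}\label{P:fibers}
Suppose that $L$ is not algebraically equivalent to zero, and let $\mu$ be a
cubical log function on $L_k$. Then $\mu\circ\sigma\colon C(k)\to k$ has finite
fibers.
\end{prop}

\begin{proof}
An infinite fiber has an accumulation point $x_0$ in the compact space $C(k)$.
The zeros of a nonzero convergent power series in one variable are isolated, so
$\mu\circ\sigma$ is constant near $x_0$. Lemma~\ref{L:deriv} then gives the
case $n=0$ of
\begin{equation}\label{E:system}
 \sum_{i=1}^g\zeta_i\,w_i^{(n)}\in k(C)\qquad(n\geq0).
\end{equation}
Each case implies the next by differentiation, because $\zeta_i'\in k(C)$.

The $w_i$ are linearly independent over $k$, the field of constants of
$k((t))$. So their Wronskian
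$\det\bigl(w_i^{(n)}\bigr)_{1\le i\le g,\,0\le n<g}\in k(C)$ is nonzero.
Solving \eqref{E:system} by Cramer's rule, we find $\zeta_i\in k(C)$ for all
$i$. Therefore $d\psi_L(\partial_i)=\kappa(d\zeta_i)=0$ for all $i$,
contradicting \eqref{E:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,(a)--(c)]
The linear map $J(\Q)\otimes\Q_p\to\Q_p^g$ induced by $\Log$ is surjective by
the finite index hypothesis. It is bijective because $r=g$. So (a) follows from
Proposition~\ref{P:height}.

The set $T$ is finite by Lemma~\ref{L:almostall} with $X=C$. The function $F$
is locally analytic by construction. For $x\in C(\Q)$, taking $u=\sigma(x)$ in
\eqref{E:height} gives
\[
 F(x)=h_L(\iota(x))-\lambda_p(x)=\sum_{q\ne p}\lambda_q(x)\chi_q(q)\in T.
\]
This proves (b).

Since $Q$ has degree at most $2$, the log function $\mu=\log_L-Q\circ\Log$ is
again cubical. We have $F=-\mu\circ\sigma$, so (c) follows from
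Proposition~\ref{P:fibers}.
\end{proof}

\subsection{Quadratic Chabauty for rank $>$ genus}
This subsection is not needed for Theorem~\ref{T:main}. Put $\nu=\rk\NS(J)-1$.
The kernel of $\deg\iota^*\colon\NS(J)\to\Z$ has rank $\nu$. Twisting by
$\Pic^0(J)\cong\Pic^0(C)$, we find line bundles $L_1,\dots,L_\nu$ that are
independent in $\NS(J)$ and trivial on $C$. Choose a cubical log function on
each. Let $\lambda_{p,j}$ and $T_j$ be the function and the finite set that
\eqref{E:lambda} attaches to $L_j$. Let $l_1,\dots,l_g$ be the coordinates of
$\Log\circ\,\iota$, so that $l_i'=w_i$.

\begin{lemma}[Ostrowski \cite{Ost46}]\label{L:ost}
Let $k\subset E\subset k((t))$ be a subfield stable under $'$, and let
$y_1,\dots,y_n\in k((t))$ satisfy $y_i'\in E$. If the $y_i$ are algebraically
dependent over $E$, then a nontrivial $k$-linear combination of them lies in
$E$.
\end{lemma}

\begin{proof}
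Extend $'$ to a derivation $D$ of $E[Y_1,\dots,Y_n]$ by $DY_i=y_i'$. Take a
monic relation $P$ whose leading monomial is smallest in the
degree-lexicographic order. Then $DP$ is a relation involving only smaller
monomials, so $DP=0$. Since $D$ commutes with each $\partial/\partial Y_i$, it
kills all iterated partial derivatives of $P$. One of these, say
$c_0+\sum c_iY_i$, has degree exactly one. It follows that $c_i'=0$ for
$i\geq1$ and $(c_0+\sum c_iy_i)'=0$. Thus $c_1,\dots,c_n\in k$ and
$\sum c_iy_i\in E$.
\end{proof}

The next theorem contains \cite[Theorem~7.9]{BMS}, which asserts independence
over $k$.

\begin{thm}\label{T:indep}
At every $x_0\in C(k)$, the germs of
$l_1,\dots,l_g,\lambda_{p,1},\dots,\lambda_{p,\nu}$ are algebraically
independent over $k(C)$.
\end{thm}

\begin{proof}
Let $\zeta_{ij}$ be the series given by Lemma~\ref{L:deriv} for $L_j$. A
nonzero holomorphic differential is not exact, so the $l_i$ are $k$-linearly
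independent modulo $k(C)$. Complete them, by elements $z_m$ chosen among the
$\zeta_{ij}$, to a basis of the span of all $l_i$ and $\zeta_{ij}$ modulo
$k(C)$. By Lemma~\ref{L:ost}, the $l_i$ and $z_m$ are algebraically independent
over $k(C)$. The field $E=k(C)(l,z)$ is stable under $'$ and contains each
$\lambda_{p,j}'$. Its partial derivations $\partial/\partial l_n$ and
$\partial/\partial z_m$ commute with $'$, as one checks on $k(C)$ and on the
generators.

It suffices to show that the $\lambda_{p,j}$ are algebraically independent over
$E$. If not, Lemma~\ref{L:ost} gives $c_j\in k$, not all zero, with
$\lambda=\sum_jc_j\lambda_{p,j}\in E$. Modulo $k(C)$ we have
\[
 \lambda'\equiv\sum_i\zeta_iw_i,\qquad
 \zeta_i:=\sum_jc_j\zeta_{ij}\equiv\sum_ma_{im}z_m+\sum_nb_{in}l_n,
\]
with $a_{im},b_{in}\in k$. Apply the partial derivations to $\lambda'$ and
integrate. This gives
\[
 \frac{\partial\lambda}{\partial z_m}=\sum_ia_{im}l_i+\text{constant},\qquad
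 \frac{\partial\lambda}{\partial l_n}=\sum_ib_{in}l_i+\text{constant}.
\]
Equality of mixed partial derivatives forces $a_{nm}=0$ for all $n,m$. So each
$d\zeta_i$ is holomorphic plus exact, and
$\sum_jc_j\,d\psi_{L_j}(\partial_i)=\kappa(d\zeta_i)=0$. But by \eqref{E:inj}
the $d\psi_{L_j}$ are linearly independent in a $\Q$-vector space, and they
remain so after tensoring with $k$. This is a contradiction.
\end{proof}

\begin{cor}\label{C:higher}
Suppose that $r<g+\rk\NS(J)-1$. There is a nonzero polynomial $R$ over $\Q_p$
such that every point of $C(\Q)$ is a zero of one of the finitely many
functions
\[
 F_c=R(l_1,\dots,l_g,\lambda_{p,1}+c_1,\dots,\lambda_{p,\nu}+c_\nu),
 \qquad c\in T_1\times\dots\times T_\nu .
\]
Each $F_c$ has finitely many zeros in $C(\Q_p)$.
\end{cor}

\begin{proof}
The coordinates of $\Log$ and the heights $h_{L_j}$ give $g+\nu>r$ polynomials
on the $r$-dimensional space $J(\Q)\otimes\Q_p$. Let $R$ be a nonzero relation
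among them. The first claim follows from \eqref{E:height}. By
Theorem~\ref{T:indep} every germ of $F_c$ is nonzero. So its zeros are
isolated, and they are finite in number by compactness.
\end{proof}

\section{Comparison with the approach of Besser, M\"uller and Srinivasan}
\label{S:comp}

It remains to match our objects with those in the statement of
\cite[Theorem~7.2]{BMS}. The height there is also defined by \eqref{E:height},
so we only have to compare the local terms.

\subsection{Valuations}\label{S:compval}
For $q\ne p$, the authors of \cite{BMS} use the classical canonical valuations
of \cite[Theorem~9.5.7]{BG06} and \cite{Bet17}. These are locally constant and
$\Q$-valued, and they vanish at the rigidification. They are compatible with
tensor products, pullback by homomorphisms and isomorphisms of rigidified
bundles, and they equal $\ord_q$ on the trivial bundle. Since
$\tau\colon\cO\to\Theta(L)$ is an isomorphism of rigidified bundles, they are
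cubical. By Proposition~\ref{P:val} they are our $v_q$.

\subsection{Log functions}
At $p$, the canonical log function of \cite{BMS} is a particular log function
in the sense of \cite[Definition~4.1]{Bes05}. We call these \emph{Besser log
functions}; by definition they are Vologodsky functions on $L^\times$. It will
not matter which one is chosen. We recall the following from
\cite[\S2 and Propositions~4.4 and~4.6]{Bes05}.
\begin{enumerate}
\item[(i)] Vologodsky functions on smooth $\Q_p$-varieties are locally analytic
and are stable under sums, products and pullback. On an abelian variety, the
Vologodsky primitives of holomorphic forms are the affine linear functions of
$\Log$.
\item[(ii)] Let $X$ be smooth and proper, and suppose that $c_1(L)$ lies in the
image of the cup product $\Omega^1(X)\otimes H^1_{\dR}(X)\to H^2_{\dR}(X)$.
Then $L$ has Besser log functions, and each has a curvature in
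$\Omega^1(X)\otimes H^1_{\dR}(X)$. Curvature is additive and commutes with
pullback. On the trivial bundle, a Besser log function of curvature zero sends
the section $1$ to a primitive of a holomorphic form.
\end{enumerate}
On an abelian variety the image in (ii) is $F^1H^2_{\dR}$, which contains every
first Chern class. The next lemma is essentially \cite[Appendix~B]{Bes05}; we
include the proof.

\begin{lemma}\label{L:besser}
Let $L$ be a line bundle on an abelian variety $A/\Q_p$. Every Besser log
function on $L$ is cubical. Any two cubical log functions on $L$ differ by a
polynomial of degree at most $2$ in $\Log$.
\end{lemma}

\begin{proof}
Let $\mu$ be a Besser log function of curvature $\alpha$. On $\Omega^1$ and
$H^1_{\dR}$ we have $m_I^*=\sum_{i\in I}\mathrm{pr}_i^*$. So the induced log
function on $\Theta(L)$ has curvature
\[
 \sum_I\epsilon_I\,m_I^*\alpha
 =\sum_{i,j}\Bigl(\sum_{I\supset\{i,j\}}\epsilon_I\Bigr)
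 (\mathrm{pr}_i^*\otimes\mathrm{pr}_j^*)\alpha=0 .
\]
By (i) and (ii), $\delta\mu$ is affine linear in the logarithm of $A^3$. It
vanishes on the faces, so it is zero.

Two cubical log functions differ by a continuous function $G$ with
$\delta G=0$. By Lemma~\ref{L:quad}, $G$ is the sum of a constant, a continuous
additive map and the diagonal of a continuous biadditive map. On an open
subgroup isomorphic to $\Z_p^g$, these two maps are linear and bilinear in
$\Log$. That subgroup has finite index and $\Q_p$ is torsion-free, so the same
formulas hold on $A(\Q_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,(d)]
By Lemma~\ref{L:besser}, changing $\log_L$ adds to it a function $P\circ\Log$
with $\deg P\le2$. This adds $P$ to $Q$ and $P\circ\Log\circ\,\iota$ to
$\lambda_p$, so $F$ is unchanged. We may therefore take $\log_L$ to be any
Besser log function, and then $F$ is a Vologodsky function by (i). Taking the
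one used in \cite{BMS} and applying \S\ref{S:compval}, we obtain the function
$F$ and the set $T$ of \cite[Theorem~7.2]{BMS}.
\end{proof}

By Lemma~\ref{L:besser} and (i), the functions $F_c$ of
Corollary~\ref{C:higher} are Vologodsky functions too. This recovers
\cite[Corollary~7.8]{BMS}.

\end{document}
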